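\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle\lambda\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp large deviations of the current of a confined tracer.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the energy carried in a time $t$ by a particle moving between two thermal walls. We determine its density up to a factor $1+o(1)$, uniformly on the whole real line and uniformly for temperatures in a compact set, equilibrium included. The formula covers the affine parts of the rate function, the transitions at their endpoints, and the far tails, where a theta function appears. We then let the temperature difference $\gep$ vanish as $t$ grows. The known macroscopic rate function is obtained exactly when $\gep^2t/\log t\to\infty$. At the threshold the rate function can fail to be convex.
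\end{abstract}
\maketitle

\section{Introduction}

The \emph{confined tracer} of \cite{LZ} is a particle which crosses the interval $[0,1]$ at constant speed. Each wall sends it back with a new random speed of density $\beta_\sigma v e^{-\beta_\sigma v^2/2}$, where $T_\sigma=1/\beta_\sigma$, $\sigma\in\{L,R\}$, is the temperature of that wall. Let $J_t$ be the energy carried from left to right up to time $t$. Lefevere, Mariani and Zambotti \cite[Theorem 3.4]{LMZ} proved that $J_t/t$ satisfies a large deviations principle. If $T_L>T_R$ and $j^*$ is the mean current, the rate function $I$ vanishes on $[0,j^*]$, is affine on $[-j^*,0]$ and is strictly convex elsewhere. For currents in $[0,j^*]$, that theorem only tells us that the probabilities are not exponentially small. The problem of finding their actual size is raised in \cite{HLIN}.

Our main result, Theorem \ref{main}, is an asymptotic equivalent for the density $p_t(x)$ of $J_t$ which holds uniformly in \emph{all} $x\neq0$. It is also uniform in the temperatures as they range over a compact set. For instance, if $T_L>T_R$ and $1/t\le x\le j^*t$, it reads
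\begin{equation}\label{intro}
p_t(x)\sim \frac{e^{-(j^*t-x)^2/2V_t}}{\sqrt{2\pi V_t}}
+\one_{(j^*t-x\ge\sqrt{V_t})}\ \kappa\beta j^*\,\frac{j^*t+x}{(j^*t-x)^3}.
\end{equation}
Here $\kappa$ is the conductivity, $\beta=(\beta_L+\beta_R)/2$ and $V_t=t\,(2\kappa T_LT_R+\kappa\beta (j^*)^2\log t)$. For $|x|>j^*t$ we obtain a saddle point formula multiplied by a theta function. This factor tends to $1$ as long as $\log|x|=o(t^2)$ and oscillates beyond that range.

Uniformity in the temperatures allows us to revisit the scaling limit of \cite{LMZ}, in which the temperature difference $\gep$ is sent to $0$ after $t\to\infty$. In Theorem \ref{scaling} we take the two limits together. The rate function depends on $\gamma=\lim\gep^2t/\log t$. It is quadratic up to a critical value $\gamma_c$, it is not convex for $\gamma_c<\gamma<\infty$, and the function of the iterated limit is reached only at $\gamma=\infty$.

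At the logarithmic level, \cite{LMZ} has been extended to general renewal and Markov renewal processes in \cite{LMZ2,MZ,Z1}. Finer results are known in separate regimes. Borovkov and Mogulskii \cite{BM} prove integro-local theorems for compound renewal processes in the Cram\'er zone. For fixed temperatures and $x/t$ in a compact subset of the strictly convex region, our formula is of their type and we claim no novelty for it. Polynomial asymptotics due to one long waiting time are proved in \cite[Chapter 16]{BB} and, for half-space probabilities in pinning models, in \cite{Z2}. The profile of the second term in \eqref{intro} is the exponent $2$ analogue of the one derived for biased continuous time random walks in \cite{WVBB}. Whole-axis formulas of the form ``Gaussian plus one big jump'' for sums of independent variables are classical, see \cite{Nagaev,Roz}. For the tracer, \cite{HLIN} finds the $t\log t$ growth of the variance, and \cite{HLN} bounds the moment generating function of a related counting process. Sharp asymptotics on both sides of a dynamical phase transition were recently obtained for Brownian occupation times in \cite{BSS}. To our knowledge, none of these works gives a density uniformly across the transitions, in the far tails, or near equilibrium.

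The main difficulty is that the flight times have tail exponent exactly $2$. The cumulant generating function therefore has logarithmic branch points, which approach the saddle point at the transitions and merge at equilibrium. We reduce the density to one contour integral and follow it along the branch cut, as in the classical method of Hankel contours. In the tails we tilt the law and sum over the number of renewals, as in \cite{BM}, with estimates which survive the degeneration of the tilt. The proof uses the explicit law of the speeds, and we do not treat other walls.

\section{From the confined tracer to its Laplace transform.}

\subsection{The model.}
Let $v_1,v_2,\dots$ be independent speeds, emitted by the left wall for odd indices and by the right wall for even indices. We set
\[
S_n=\sum_{i=1}^n\frac1{v_i},\qquad N_t=\max\{n\ge0:S_n\le t\},\qquad
J_t=\frac12\sum_{i=1}^{N_t}(-1)^{i+1}v_i^2 .
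\]
Thus the particle leaves the left wall at time $0$. We do not order $\beta_L$ and $\beta_R$, so the other initial conditions of \cite{LMZ} follow by a deterministic time shift and a reflection.

We fix a compact interval $\cK\subset\,]0,\infty[$ and assume $\beta_L,\beta_R\in\cK$. The positive constants $c,C$ and the estimates $O$, $o$, $\asymp$ are uniform in these parameters. We write
\[
\beta=\frac{\beta_L+\beta_R}2,\qquad \delta=\frac{\beta_R-\beta_L}2,\qquad \Delta=|\delta|,\qquad \beta_\pm=\beta\pm\Delta,
\]
\[
m_\sigma=\sqrt{\frac{\pi\beta_\sigma}2},\qquad \kappa=\frac1{m_L+m_R},\qquad k=\kappa T_LT_R,\qquad j^*=\kappa|T_L-T_R|=2k\Delta .
\]
A flight from wall $\sigma$ lasts longer than $u>0$ with probability $\Psi_\sigma(u)=1-e^{-\beta_\sigma/2u^2}$. We put $\Psi_\sigma(u)=0$ for $u\le0$.

The law of $J_t$ consists of an atom of mass $\Psi_L(t)$ at $0$ and a density $p_t$. The event $\{N_t=1\}$ contributes
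\begin{equation}\label{oneflight}
\one_{(x>0)}\,\beta_Le^{-\beta_Lx}\,\Psi_R\big(t-1/\sqrt{2x}\big)
\end{equation}
to $p_t(x)$. For the contribution of $\{N_t\geq2\}$ we use the continuous version given by \eqref{inversion} below. The term \eqref{oneflight} has a narrow peak near $x=1/(2t^2)$, which we keep in exact form by setting
\begin{equation}\label{rt}
r_t(x)=\one_{(0<x<1/t)}\,\beta_Le^{-\beta_Lx}\Big(\Psi_R\big(t-1/\sqrt{2x}\big)-\frac{\beta_R}{2t^2}\Big).
\end{equation}
The substitution $u=1/\sqrt{2x}$ shows that $\int|r_t|=O(t^{-3})$.

\subsection{The Laplace transform of the current.}
Given $x\ne0$, we put $s={\rm sign}(x)$, $X=|x|$ and
\[
\tilde p_t(X)=e^{\Delta X-\delta x}p_t(x),\qquad \tilde r_t(X)=e^{\Delta X-\delta x}r_t(x).
\]
Then $\tilde p_t$ is the density of $sJ_t$ under the measure $e^{(s\Delta-\delta)J_t}\,\bbP$. We introduce
\[
g(z)=\int_0^\infty ve^{-z/v-v^2/2}\,dv,\qquad
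K(a,\eta)=\int_0^\infty ve^{-\eta/v-av^2/2}\,dv=\frac{g(\eta\sqrt a)}a,
\]
\[
H_\sigma(\eta)=\int_0^\infty e^{-\eta u}\Psi_\sigma(u)\,du=\frac{1-g(\eta\sqrt{\beta_\sigma})}\eta .
\]
From now on $a=\beta_--\lambda$ and $b=\beta_++\lambda$. We call a flight \emph{forward} if it increases $sJ$, and \emph{backward} otherwise. Under the weight $e^{(s(\Delta+\lambda)-\delta)J-\eta S}$, a forward flight from wall $\sigma$ has mass $\beta_\sigma K(a,\eta)$ and a backward one has mass $\beta_\sigma K(b,\eta)$. Define
\[
F=\beta_L\beta_R\,K(a,\eta)K(b,\eta),\qquad
K_L=\beta_LK\big(\beta-s(\Delta+\lambda),\eta\big),\qquad U=H_L+K_LH_R .
\]
Note that $F(0,0)=1$. Summing over $N_t$, we get for $\Re\lambda=0$ and $\Re\eta>0$
\begin{equation}\label{transform}
\int_0^\infty e^{-\eta t}\,\E\big(e^{(s(\Delta+\lambda)-\delta)J_t}\big)\,dt=U+\frac{UF}{1-F},
\end{equation}
where the last term corresponds to $\{N_t\ge2\}$.

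The following facts are classical, compare \cite[\S27.5]{AS}. We prove them in the appendix.

\begin{lemma}\label{g}
\begin{enumerate}
\item We have $g(z)=g_0(z)+z^2g_1(z)\log z$, where $g_0,g_1$ are entire and real on $\R$, with $g_0(z)=1-\sqrt{\pi/2}\,z+O(z^2)$ and $g_1(0)=-1/2$.
\item As $|z|\to\infty$, uniformly in $|\arg z|\le\pi$,
\[
g(z)=\sqrt{2\pi/3}\;z^{1/3}e^{-\frac32z^{2/3}}\big(1+O(|z|^{-2/3})\big).
\]
\end{enumerate}
\end{lemma}

All our functions therefore continue in $\eta$ to the Riemann surface of the logarithm. For $\eta\to0$ with bounded argument,
\begin{equation}\label{H}
H_\sigma(\eta)=m_\sigma+\tfrac12\beta_\sigma\,\eta\log\eta+h_\sigma\eta+O(|\eta|^{3/2}),\qquad h_\sigma\in\R .
\end{equation}
Set $\lambda_1=\frac12\min\cK$ and $\la=1+|\lambda|$.

\begin{lemma}\label{decay}
There is $\theta_0\in\,]\pi/2,2\pi/3[$ with the following property. For $0\le\Re\lambda\le\lambda_1$ and $|\arg\eta|\le\theta_0$, the functions $H_\sigma$ are bounded, and both $\Xi=F$ and $\Xi=K_LF$ satisfy
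\begin{gather}
|\Xi(\lambda,\eta)|\le C\la^{-2}\exp\big(-c|\eta|^{2/3}\la^{1/3}\big),\label{decay1}\\
\Xi(\lambda,\eta)=\Xi(\lambda,0)+\eta\,\Xi_1(\lambda)+O\big(\la^{-5/4}|\eta|^{3/2}\big),\qquad \Xi_1(\lambda)=O(\la^{-3/2}).\label{decay2}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $a$ and $b$ have positive real parts, opposite imaginary parts and moduli $\asymp\la$. Hence, for $m,m'\in\{1,2\}$, the sum $ma^{1/3}+m'b^{1/3}$ has modulus $\asymp\la^{1/3}$ and argument in $[-\frac\pi6+c,\frac\pi6-c]$. We choose $\theta_0$ with $\frac23\theta_0+\frac\pi6-c<\frac\pi2$. Since $|\arg(\eta\sqrt a)|$ and $|\arg(\eta\sqrt b)|$ are less than $\pi$, Lemma \ref{g} gives \eqref{decay1}. It also gives the bound on $H_\sigma$, because $\theta_0<3\pi/4$.

Next, $\Xi$ is a function of $\lambda$ of size $O(\la^{-2})$ times a bounded product of two or three values of $g$. Let $y=|\eta|\la^{1/2}$. This product is $1$, plus a term linear in $\eta$ of size $O(y)$, plus $O(y^{3/2})$. Indeed this follows from Lemma \ref{g}(1) if $y\le1$, and from boundedness if $y\ge1$. This proves \eqref{decay2}.
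\end{proof}

By \eqref{decay1} we may invert \eqref{transform}. The contribution of $\{N_t\ge2\}$ to $\tilde p_t(X)$ is
\begin{equation}\label{inversion}
\frac1{2\pi i}\int_{\Re\eta=1}e^{\eta t}Z(\eta)\,d\eta,\qquad
Z(\eta)=\frac1{2\pi i}\int_{\Re\lambda=0}e^{-\lambda X}\frac{UF}{1-F}\,d\lambda .
\end{equation}

\section{Sharp large deviations of the current.}

\subsection{The cumulant generating function.}
For $0<\lambda<\beta_-$, let $f(\lambda)>0$ be the unique solution of $F(\lambda,f(\lambda))=1$, and let $f(0)=0$. When $\beta_L\le\beta_R$, this is the cumulant generating function of \cite{LZ,LMZ}. The function $\Phi=\log F$ is the logarithmic Laplace transform of a density in the plane, so its Hessian is positive definite. Implicit differentiation gives, at $(\lambda,f(\lambda))$,
\begin{equation}\label{hessian}
|\partial_\eta\Phi|^3f''=\det(\nabla^2\Phi)\ \nabla\Phi\cdot(\nabla^2\Phi)^{-1}\nabla\Phi>0 .
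\end{equation}
Moreover $f\to\infty$ as $\lambda\uparrow\beta_-$, and we shall see that $f'(0)=j^*$. Hence $f'$ maps $[0,\beta_-[$ increasingly onto $[j^*,\infty[$. The rate function of \cite{LMZ} can be written as
\begin{equation}\label{I}
I(j)=\Delta|j|-\delta j+\sup_{0\le\lambda<\beta_-}\{\lambda|j|-f(\lambda)\}.
\end{equation}
We also need the amplitudes
\[
A(\lambda)=\frac{U}{-\partial_\eta F}\big(\lambda,f(\lambda)\big),\qquad
A_0=\kappa(m_L+\omega m_R),\qquad B_0=\frac{\beta_L+\omega\beta_R}2,
\]
where $\omega=\beta_L/(\beta-s\Delta)$. If $x\delta\ge0$, then $\omega=A_0=1$ and $B_0=\beta$. Otherwise $\omega=\beta_L/\beta_R$.

Put $q=\lambda(\lambda+2\Delta)$ and
\[
\cD=\{\lambda:\ |\lambda|\le\epsilon_0,\ \Im\lambda\ge0,\ \Re\lambda\ge-\Delta\}.
\]
On this convex set $q=(\lambda+\Delta)^2-\Delta^2$ has argument in $[0,\pi]$, and $|\lambda+2\Delta|\ge\max(\Delta,|\lambda|)$.

\begin{lemma}\label{cgf}
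For $\epsilon_0$ small enough, $f$ and $A$ extend continuously to $\cD$ and analytically to $\cD\setminus\{0\}$. We have $f'(0)=j^*$, $f(\lambda)=kq+O(|q|^{3/2})$ and
\begin{equation}\label{f2}
f''(\lambda)=2k+2\kappa\beta(j^*)^2\log\frac1{|\lambda|}+O\big(\Delta+|\lambda|^{1/2}\big),\qquad
\Re f''(\lambda)\ge c\Big(1+\Delta^2\log\frac1{|\lambda|}\Big).
\end{equation}
As $\lambda\to0$ in $\cD$, we have $A(\lambda)\to A_0$. If moreover $\lambda$ is real and negative, then
\begin{equation}\label{im}
\Im f(\lambda)=-\pi\kappa\beta(kq)^2(1+o(1)),\qquad
\Im A(\lambda)=\pi\kappa\,kq\,\big(B_0-2\beta A_0+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $ab=\beta_L\beta_R-q$, we have
\[
F=\frac{\beta_L\beta_RW}{\beta_L\beta_R-q},\qquad W=g(\eta\sqrt a)\,g(\eta\sqrt b).
\]
The function $W$ is even and analytic in $\lambda+\Delta$ on the disc of radius $\beta$. It is therefore an analytic function of $q$ for $|q|<\beta_L\beta_R$. We use Lemma \ref{g}(1) and $a+b=2\beta$. For $|q|\le\beta_L\beta_R/2$ and small $\eta$ with $|\arg\eta|\le3\pi$, they give
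\begin{equation}\label{W}
1-W=w_1(q)\eta+\beta\eta^2\log\eta+w_2(q)\eta^2+O(|\eta|^{5/2}).
\end{equation}
Here $w_1,w_2$ are bounded, analytic and real on the real axis, and $w_1(0)=1/\kappa$.

The equation $F=1$ reads $q=\beta_L\beta_R(1-W)$. By Rouch\'e's theorem it has a single root $q=Q(\eta)$ in this disc. The root is simple and analytic in $\eta$, and
\begin{equation}\label{Q}
kQ(\eta)=\eta+\kappa\beta\eta^2\log\eta+e_1\eta^2+O(|\eta|^{5/2}).
\end{equation}
We apply Rouch\'e's theorem again, on the disc $|\eta-kq|\le k|q|/2$. It shows that $Q$ has an analytic inverse for small $q$ with $|\arg q|\le2\pi$, namely
\begin{equation}\label{fhat}
\hat f(q)=kq-\kappa\beta k^2q^2\log q+e_2q^2+O(|q|^{5/2}).
\end{equation}
The constants $e_1,e_2$ are real and bounded. By Cauchy's estimates, \eqref{W} and \eqref{fhat} can be differentiated in smaller sectors.

We set $f(\lambda)=\hat f(q)$. Then
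\[
f''=2\hat f'(q)+4(\Delta^2+q)\hat f''(q)
=2k+2\kappa\beta(j^*)^2\log\frac1{|q|}+O\big(\Delta^2+|q|^{1/2}\big).
\]
Since $\Delta\le|\lambda+2\Delta|\le C$, we have $\Delta^2\log|q/\lambda|=O(\Delta)$. This gives the first part of \eqref{f2}. The second part follows from $1+\Delta^2L\ge2\Delta\sqrt L$ with $L=\log(1/|\lambda|)$ large. The formula for $\Im f$ follows from \eqref{fhat} with $\arg q=\pi$.

Finally, \eqref{H} and \eqref{W} give
\[
\frac U{-\partial_\eta F}=A_1(\lambda)+A_2(\lambda)\,\eta\log\eta+A_3(\lambda)\,\eta+O(|\eta|^{3/2}).
\]
The coefficients are bounded, analytic near $0$ and real on the real axis, with $A_1(0)=A_0$ and $A_2(0)=\kappa(B_0-2\beta A_0)$. Substituting $\eta=\hat f(q)$ yields the claims on $A$.
\end{proof}

\subsection{Reduction to a single integral.}
We write $\varphi(\lambda)=tf(\lambda)-\lambda X$.

\begin{prop}\label{reduction}
There is a point $\lambda_*\in\cD$ with $|\lambda_*|\le\epsilon_0/2$, $\Re\lambda_*>0$, $\Im\lambda_*\ge c$ and $\Re f(\lambda_*)\le-c$, such that for all $t\ge4$ and $x\ne0$
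\begin{equation}\label{red}
\tilde p_t(X)-\tilde r_t(X)=\frac1\pi\Im\int_0^{\lambda_*}e^{\varphi(\lambda)}A(\lambda)\,d\lambda+O\big(t^{-5/2}e^{-\lambda_1X}+e^{-ct}\big).
\end{equation}
The integral is taken along any path in $\cD$.
\end{prop}

\begin{proof}
Let $\Sigma=\{0<|\eta|\le r_0,\ |\arg\eta|\le\theta_0\}$ with $r_0$ small. Suppose that $\eta\in\Sigma$, $0\le\Re\lambda\le\lambda_1$ and $F(\lambda,\eta)=1$. Then \eqref{decay1} shows that $\lambda$ is bounded, and \eqref{decay2} shows that $q=O(|\eta|)$. Hence $q=Q(\eta)$, that is
\[
\lambda=\Lambda(\eta):=-\Delta+\sqrt{\Delta^2+Q(\eta)} .
\]
By \eqref{Q} we have $|\arg Q|<\pi$ on $\Sigma$. So $\Lambda$ is analytic there, it is a simple zero of $1-F$, and $|\Lambda|\le|Q|^{1/2}$.

For $\Re\lambda=0$ and $\Re\eta\ge0$, the function $F$ is the transform of a probability density in the plane. Thus $|F|<1$ except at the origin. By \eqref{decay1} and compactness, we can choose $\eta_1=r_0e^{i\theta}$, with $\theta>\pi/2$ close to $\pi/2$, such that $|F|\le1-c$ when $\Re\lambda=0$ and $\eta$ belongs to
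\[
\Omega=\{\Re\eta_1\le\Re\eta\le1,\ \Im\eta\ge r_0/2\}\subset\{|\arg\eta|\le\theta_0\}.
\]
The integral in \eqref{inversion} then defines $Z$ analytically on $\Omega'=\Omega\cup\{\Re\eta>0\}$.

On the connected set $\Sigma\cap\Omega'$, the function $\Lambda$ avoids the imaginary axis, and it is positive for real $\eta$. Hence $\Re\Lambda>0$ on this set. Moving the line of integration to $\Re\lambda=\lambda_1$, we find there $Z=Z_0+Z_1$, with
\[
Z_0=e^{-\Lambda X}\frac U{\partial_\lambda F}(\Lambda,\eta),\qquad
Z_1=\frac1{2\pi i}\int_{\Re\lambda=\lambda_1}e^{-\lambda X}\,\frac{H_LF+H_RK_LF}{1-F}\,d\lambda .
\]
On the new line $|1-F|\ge c$ for all $\eta\in\Sigma$. So this formula continues $Z$ to $\Sigma$, with $Z=O(|\eta|^{-1/2})$ for fixed $X$.

We now replace the line $\Re\eta=1$ by the segment $[0,\eta_1]$, the half-line $\eta_1+i\R_+$, and their conjugates. By \eqref{decay1}, the half-lines contribute $O(e^{-ct})$.

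On the segments we treat $Z_0$ by the substitution $\eta=f(\lambda)$. Since $f'=-\partial_\lambda F/\partial_\eta F$, this gives the integral in \eqref{red} with $\lambda_*=\Lambda(\eta_1)$. We have $f(\lambda_*)=\eta_1$. Also $\Im\lambda_*\ge c$, because $2\Re(\lambda_*+\Delta)\Im\lambda_*=\Im Q(\eta_1)\ge c$.

For $Z_1$, \eqref{H} and \eqref{decay2} give
\[
Z_1=e^{-\lambda_1X}\big(z_1+z_2\eta+O(|\eta|^{3/2})\big)+\tfrac12(\beta_LR_0+\beta_RR_1)\,\eta\log\eta .
\]
Here $z_1,z_2$ are bounded and do not depend on $\eta$. Since $F/(1-F)=-\beta_L\beta_R/q$ at $\eta=0$, the remaining coefficients are
\[
R_m=-\frac1{2\pi i}\int_{\Re\lambda=\lambda_1}e^{-\lambda X}\Big(\frac{\beta_L}{\beta-s(\Delta+\lambda)}\Big)^m\frac{\beta_L\beta_R}q\,d\lambda,\qquad m=0,1 .
\]
We close the contour to the right. The only possible pole is $\lambda=\beta_-$, where $q=\beta_L\beta_R$. Thus $R_0=0$ and $R_1=-\one_{(x>0)}\beta_Le^{-\beta_-X}$.

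By Hankel's formula, on the two segments the functions $1$, $\eta$ and $\eta\log\eta$ contribute $0$, $0$ and $t^{-2}$, up to $O(e^{-ct})$. The remainder $O(|\eta|^{3/2})$ contributes $O(t^{-5/2})$. Adding the term \eqref{oneflight}, we are left with
\[
\one_{(x>0)}\,\beta_Le^{-\beta_-X}\Big(\Psi_R\big(t-1/\sqrt{2X}\big)-\frac{\beta_R}{2t^2}\Big).
\]
This equals $\tilde r_t(X)$ for $X<1/t$, and it is $O(t^{-5/2}e^{-\lambda_1X})$ for $X\ge1/t$.
\end{proof}

We shall split the integral in \eqref{red} at a real point $\lambda_0$. Given $\lambda_0$, put
\begin{equation}\label{V}
\ell=\max(\lambda_0,t^{-1/2}),\qquad V=t\Big(2k+2\kappa\beta(j^*)^2\log\frac1\ell\Big),\qquad \rho=\frac{t(j^*)^2}V .
\end{equation}
When $\ell\to0$, we have $\rho\to0$, $\rho V/t\le C$ and $t\Delta/V\le C\sqrt\rho$. Therefore \eqref{f2} gives
\begin{equation}\label{f2V}
\frac{tf''(\lambda)}V=1+O\Big(\rho\,\Big|\log\frac{|\lambda|}\ell\Big|+\sqrt\rho+|\lambda|^{1/2}\Big).
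\end{equation}

\begin{lemma}\label{vertical}
Let $t\to\infty$ and $\lambda_0\to0$, with $\lambda_0\ge-\min(\Delta,t^{-1/4})$ and $\Im\varphi'(\lambda_0)=o(\sqrt V)$. Then
\[
\int_{\lambda_0}^{\lambda_*}e^\varphi A\,d\lambda=O\big(V^{-1/2}e^{\Re\varphi(\lambda_0)}+e^{-ct}\big).
\]
Suppose in addition that $\varphi(\lambda_0+iy/\sqrt V)-\varphi(\lambda_0)\to-y^2/2$ for every $y>0$. Then
\[
\int_{\lambda_0}^{\lambda_*}e^\varphi A\,d\lambda=(i+o(1))\,A_0\sqrt{\frac\pi{2V}}\;e^{\varphi(\lambda_0)}+O(e^{-ct}).
\]
\end{lemma}

\begin{proof}
We go vertically from $\lambda_0$ to $\lambda_0+i\Im\lambda_*$, and then horizontally to $\lambda_*$. For $0\le\xi\le t^{-1/4}$ we have $|\lambda_0+i\xi|\le2\sqrt\ell$, so $t\Re f''\ge cV$ by \eqref{f2}. Everywhere else $t\Re f''\ge ct$. Since $V\le Ct\log t$, Taylor's formula gives
\[
\Re\varphi(\lambda_0+i\xi)-\Re\varphi(\lambda_0)\le
\begin{cases}C-cV\xi^2&\text{if }\xi\le t^{-1/4},\\ -ct\xi^2&\text{if }t^{-1/4}\le\xi\le\Im\lambda_* .\end{cases}
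\]
On the horizontal segment $\Re\varphi$ is convex, again by \eqref{f2}. It is therefore bounded by its values at the two endpoints. These are at most $\Re\varphi(\lambda_0)-ct$ and $-ct$. The first claim follows, and the second follows by dominated convergence with $\xi=y/\sqrt V$.
\end{proof}

\subsection{The density of the current.}
We can now define the prefactor $P_t(x)$. Let
\[
V_t=t\big(2k+\kappa\beta(j^*)^2\log t\big).
\]
For $0<|x|\le j^*t$, we put $D=j^*t-|x|$ and
\begin{equation}\label{Pin}
P_t(x)=\frac{A_0\,e^{-D^2/2V_t}}{\sqrt{2\pi V_t}}+\one_{(D^2\ge V_t)}\ \kappa j^*\Big(\frac{B_0}{D^2}+\frac{2\beta A_0|x|}{D^3}\Big).
\end{equation}
For $|x|>j^*t$, let $\lambda_0$ solve $f'(\lambda_0)=|x|/t$. We put $n^*=t/|\partial_\eta F(\lambda_0,f(\lambda_0))|$ and
\begin{equation}\label{Pout}
P_t(x)=\frac{A(\lambda_0)\,\Theta}{\sqrt{2\pi V_t(x)}},\qquad
V_t(x)=\begin{cases}V_t&\text{if }\lambda_0\le t^{-1/2},\\ tf''(\lambda_0)&\text{otherwise,}\end{cases}
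\end{equation}
where
\begin{equation}\label{theta}
\Theta=\sqrt{\frac{3\beta n^*}{\pi t^2}}\,\sum_{n\in\Z}e^{-3\beta n^*(n-n^*)^2/t^2}
=\sum_{m\in\Z}e^{-\pi^2m^2t^2/(3\beta n^*)}\cos(2\pi mn^*).
\end{equation}
The two expressions agree by Poisson summation. Recall that $r_t$ is given by \eqref{rt} and vanishes outside $]0,1/t[$.

\begin{theorem}\label{main}
For every compact interval $\cK\subset\,]0,\infty[$,
\[
\lim_{t\to\infty}\ \sup_{\beta_L,\beta_R\in\cK}\ \sup_{x\neq0}\ \left|\frac{p_t(x)-r_t(x)}{P_t(x)\,e^{-tI(x/t)}}-1\right|=0 .
\]
\end{theorem}

\begin{proof}
It is enough to show that every sequence $(t,x,\beta_L,\beta_R)$ with $t\to\infty$ has a subsequence along which the ratio tends to $1$. We may assume that $s$ is constant and that the temperatures converge. We may also assume that one of three cases holds throughout: $X\le j^*t$; or $X>j^*t$ and $\lambda_0\to0$; or $X>j^*t$ and $\lambda_0\ge c$. By \eqref{I}, we must show that $\tilde p_t-\tilde r_t\sim P_t$ in the first case, and that $\tilde p_t-\tilde r_t\sim P_te^{\varphi(\lambda_0)}$ in the other two.

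\medskip\noindent{\it Proof for $X\le j^*t$.}
Here $\Delta>0$. We shall take $\lambda_0\le0$, so that $V=V_t$ in \eqref{V}. Let
\[
z=\frac D{\sqrt V},\qquad z_0=2\sqrt{\log(1/\rho)},\qquad \zeta=\min(z,z_0),\qquad \lambda_0=-\frac\zeta{\sqrt V}.
\]
We have $z_0\to\infty$ and $z\le\sqrt{\rho t}$. Distinguishing $\rho\geq1/t$ from $\rho<1/t$, we see that $\zeta\le2\sqrt{\log t}$. From $V\ge2kt$ we get $z\le\Delta\sqrt V$, so $\lambda_0\ge-\Delta$.

Define $\cE$ by
\[
\varphi(w/\sqrt V)=zw+w^2/2+\cE(w).
\]
Then $\cE(0)=\cE'(0)=0$. By \eqref{f2V} and $V/t\le C/\rho$,
\[
\cE''(w)=O\big(\sqrt\rho\,(1+|\log|w||)+t^{-1/4}|w|^{1/2}\big).
\]
Since $\zeta\le\min(z_0,2\sqrt{\log t})$, it follows that $\cE$ and $\cE'$ tend to $0$ uniformly on $|w|\le\zeta+R$, for each fixed $R$.

Call $P'$ and $P''$ the two terms of \eqref{Pin}. Since $D+X=j^*t$, for $z\ge1$ we have
\begin{equation}\label{size}
P''\asymp\frac{t(j^*)^2}{D^3}=\frac\rho{z^3\sqrt V},\qquad P''\ge ct^{-2}.
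\end{equation}
For $z\le1$ we have $P'\asymp V^{-1/2}$. In both cases the error in \eqref{red} is $o(P_t)$.

Consider first the part of the integral from $\lambda_0$ to $\lambda_*$. If $z\le z_0$, then
\[
\varphi(\lambda_0+iy/\sqrt V)=-z^2/2-y^2/2+o(1).
\]
By Lemma \ref{vertical}, this part contributes $(1+o(1))P'+O(e^{-ct})$. If $z>z_0$, the lemma bounds it by $CV^{-1/2}e^{-zz_0/2}+Ce^{-ct}$, and $P'$ obeys the same bound. This bound is $o(P'')$ by \eqref{size}, since
\[
\sup_{z\ge z_0}\frac{z^3e^{-zz_0/2}}\rho=z_0^3\rho\to0 .
\]

The real segment from $0$ to $\lambda_0$ contributes
\begin{equation}\label{segment}
-\frac1{\pi\sqrt V}\int_0^\zeta e^{-zu+u^2/2}\,\Im\Big(e^{\cE(-u)}A(-u/\sqrt V)\Big)\,du .
\end{equation}
On this segment $kq=-j^*u\vartheta/\sqrt V$, where $\vartheta=1-u/(2\Delta\sqrt V)$ lies in $[1-\frac u{2z},1]$. Since $\Im\cE=t\Im f$, \eqref{im} gives, uniformly in $u$,
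\[
-\frac1\pi\Im\big(e^\cE A\big)=\kappa\beta\rho\,u^2\vartheta^2\big(A_0+o(1)\big)+\frac{\kappa j^*}{\sqrt V}\,u\vartheta\,\big(B_0-2\beta A_0+o(1)\big).
\]
Moreover $j^*/\sqrt V\le\rho/z$ and $e^{-zu+u^2/2}\le e^{-zu/2}$.

If $z$ stays bounded, then \eqref{segment} and $P''$ are both $O(\rho V^{-1/2})=o(P')$. If $z\to\infty$, we change variables to $zu$ and use dominated convergence. Then \eqref{segment} equals
\[
\frac{2\kappa\beta A_0\,t(j^*)^2}{D^3}+\frac{\kappa j^*(B_0-2\beta A_0)}{D^2}+o\Big(\frac\rho{z^3\sqrt V}\Big)=(1+o(1))P'',
\]
because $j^*t-D=X$. This concludes the first case.

\medskip\noindent{\it Proof for $X>j^*t$ and $\lambda_0\to0$.}
Now $\varphi'(\lambda_0)=0$. The integrand in \eqref{red} is real on $[0,\lambda_0]$, so this segment contributes nothing. For $\lambda=\lambda_0+iu/\sqrt V$ we have
\[
\min\big(1,u\sqrt{t/V}\big)\le|\lambda|/\ell\le1+Cu .
\]
Hence \eqref{f2V} gives $tf''(\lambda)/V=1+o(1)(1+|\log u|)$ for bounded $u$. By Taylor's formula, the second hypothesis of Lemma \ref{vertical} holds. So the first term on the right of \eqref{red} is
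\[
(1+o(1))\,A_0(2\pi V)^{-1/2}e^{\varphi(\lambda_0)}+O(e^{-ct}).
\]
All the errors are negligible, since $\varphi(\lambda_0)\ge-\lambda_0X\ge-\lambda_1X$ and $\lambda_0X=o(t)$. Finally, $A(\lambda_0)\to A_0$, $V_t(x)\sim V$ by \eqref{f2V}, and $\Theta\to1$ because $n^*\asymp t$.

\medskip\noindent{\it Proof for $X>j^*t$ and $\lambda_0\ge c$.}
Here $r_t(x)=0$ for large $t$. Put
\[
\eta_0=f(\lambda_0)\ge c,\qquad a_0=\beta_--\lambda_0,\qquad M=(2\beta)^{1/3}\eta_0^{2/3},\qquad
\phi(\alpha,y)=\Phi\big(\lambda_0+a_0\alpha,\eta_0(1+y)\big).
\]

\smallskip\noindent{\it Step 1: the rescaled transform.}
We may assume that $a_0$ converges. If its limit is positive, then $M$ converges. In that case $\phi$ converges near the origin to an analytic function with positive definite Hessian and negative $y$-derivative.

If $a_0\to0$, we use the equation
\[
g(\eta_0\sqrt{a_0})\,g\big(\eta_0\sqrt{2\beta-a_0}\big)=\frac{a_0(2\beta-a_0)}{\beta_L\beta_R}.
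\]
It shows first that $M\to\infty$. By Lemma \ref{g}(2) it then gives $a_0\le Ce^{-M}$, so that $\eta_0\sqrt{a_0}\to0$. Using it once more, we obtain
\begin{equation}\label{a0}
\log(1/a_0)\sim\tfrac32M .
\end{equation}
Lemma \ref{g} now gives, uniformly for complex $|\alpha|,|y|\le1/4$,
\begin{equation}\label{phi}
\phi(\alpha,y)=-\log(1-\alpha)-\tfrac32M\big((1+y)^{2/3}-1\big)+\tfrac13\log(1+y)+o(1).
\end{equation}
By Cauchy's estimates, \eqref{phi} can be differentiated.

In both situations the following holds on a fixed small neighbourhood of the origin. The function $\phi/M$ and the map $(\partial_\alpha\phi,M^{-1}\partial_y\phi)$ converge uniformly as analytic functions. The limit of this map has an invertible differential. At real points, $|\partial_\alpha\phi|\le C$ and $-\partial_y\phi\asymp M$, and the Hessian in the variables $(\alpha,\sqrt M\,y)$ has eigenvalues $\asymp1$. In particular
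\[
n^*=\frac{t\eta_0}{|\partial_y\phi(0)|}\asymp t\sqrt M .
\]

For real $n$, consider the equation $n\nabla\Phi(\lambda,\eta)=(X,-t)$. It holds at $(\lambda_0,\eta_0)$ for $n=n^*$, so it is equivalent to $\nabla\phi=(n^*/n)\nabla\phi(0)$. By the inverse function theorem it has a solution $(\lambda^n,\eta^n)$ in a window $|n/n^*-1|\le\epsilon_1$, with $\epsilon_1>0$ fixed. In the variables $(\alpha,y)$, this solution is a uniformly bounded analytic function of $n/n^*$. Set
\[
G(n)=\lambda^nX-\eta^nt-n\Phi(\lambda^n,\eta^n).
\]
Then $G(n^*)=-\varphi(\lambda_0)$ and $G'(n)=-\Phi(\lambda^n,\eta^n)$, so $G'(n^*)=0$. In the window,
\begin{equation}\label{G}
G''(n)=\frac1n\,\nabla\Phi\cdot(\nabla^2\Phi)^{-1}\nabla\Phi\asymp\frac M{n^*},\qquad G'''(n)=O\Big(\frac M{(n^*)^2}\Big).
\end{equation}

\smallskip\noindent{\it Step 2: a fixed number of backward flights.}
Let $\pi_n$ be the contribution to $\tilde p_t(X)$ of the trajectories with exactly $n$ completed backward flights. For $n\ge1$ its transform is $F^n\tilde U$, where
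\[
\tilde U=U\quad\text{if }s=1,\qquad \tilde U=H_L+\frac{H_R}{\beta_RK(a,\eta)}\quad\text{if }s=-1 .
\]
In both cases $\tilde U=U$ when $F=1$. We claim that, uniformly for integers $n$ in the window,
\begin{equation}\label{pin}
\pi_n=(1+o(1))\,e^{-G(n)}\,\frac{\tilde U}{2\pi n\sqrt{\det\nabla^2\Phi}}(\lambda^n,\eta^n).
\end{equation}

To see this, we tilt by $(\lambda,\eta)=(\lambda^n,\eta^n)$. Forward speeds $v$ then have density $ve^{-av^2/2-\eta/v}/K(a,\eta)$, and backward speeds $v'$ have the same density with $b$ in place of $a$. A round trip is described by the vector
\[
Y=\Big(\frac{v^2-v'^2}2,\ \frac1v+\frac1{v'}\Big),\qquad n\,\E Y=(X,t).
\]
The quantity $\pi_ne^{G(n)}/\tilde U$ is the density at $(X,t)$ of $Y_1+\dots+Y_{n-1}+Y'$, with independent summands and $Y_i$ distributed as $Y$. The vector $Y'$ consists of one backward flight, at most two forward flights, and the elapsed time of the unfinished flight.

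We normalize all these vectors by multiplying their coordinates by $a_0$ and $\eta_0/\sqrt M$. By Step 1, the normalized $Y-\E Y$ has covariance $\asymp1$ and uniformly bounded exponential moments near $0$.

It also has a uniformly bounded density. Indeed $(v,v')\mapsto Y$ is injective, with Jacobian of absolute value $v/v'^2+v'/v^2\ge v/v'^2$. So the density of $Y$ is at most
\[
\frac1{K(a,\eta)}\cdot\sup_{v'>0}\frac{v'^3e^{-bv'^2/2-\eta/v'}}{K(b,\eta)}\le Ca_0\cdot\frac{\eta_0}{\sqrt M}.
\]
For the first factor we used that $\eta\sqrt a$ is bounded. For the second we put $v'=(\eta/b)^{1/3}u$ and used Lemma \ref{g}(2).

The characteristic functions $\chi$ of the normalized vectors are therefore bounded in $L^2$. Writing $1-|\chi(\xi)|^2=\E(1-\cos(\xi\cdot(Y_1-Y_2)))$, we also get $|\chi(\xi)|\le1-c\min(1,|\xi|^2)$. With these two bounds, the Fourier proof of the local limit theorem for densities applies uniformly to $Y_1+\dots+Y_{n-1}$.

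Finally, the normalized $Y'-\E Y$ is tight. The centred backward flight has bounded normalized covariance. For a forward flight, $a_0\E v^2\le C$ and $\eta_0\E(1/v)\le C\eta_0\sqrt{a_0}\le C$. The elapsed time has density proportional to $e^{-\eta u}\Psi_\sigma(u)$, so its mean is at most $1/\eta$. Averaging the local limit theorem over $Y'$ proves \eqref{pin}.

\smallskip\noindent{\it Step 3: summation.}
The fraction in \eqref{pin}, divided by its value at $n^*$, is bounded in the window and tends to $1$ when $n/n^*\to1$. This follows from Step 1 and the formulas for $H_\sigma$ and $K(a,\eta)$.

Let $\nu^{-2}=G''(n^*)$. For $|n-n^*|\le R(1+\nu)$ with $R$ fixed, \eqref{G} gives
\[
G(n)-G(n^*)-\frac{(n-n^*)^2}{2\nu^2}=O\big(t^{-2}+(Mn^*)^{-1/2}\big)=o(1).
\]
In the rest of the window, $G(n)-G(n^*)\ge c(n-n^*)^2/\nu^2$. Also
\[
\sum_{n\in\Z}e^{-(n-n^*)^2/2\nu^2}\ge
\begin{cases}c\nu&\text{if }\nu\ge1,\\ e^{-1/(8\nu^2)}&\text{if }\nu\le1.\end{cases}
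\]
So the rest of the window carries a fraction of the sum which vanishes uniformly as $R\to\infty$. By \eqref{hessian} and \eqref{G}, at $(\lambda_0,\eta_0)$ we have
\[
(n^*)^2\nu^{-2}\det\nabla^2\Phi=t\,(\partial_\eta\Phi)^2f''(\lambda_0).
\]
The sum of the $\pi_n$ over the window is therefore
\begin{equation}\label{sum}
(1+o(1))\,\frac{A(\lambda_0)\,e^{\varphi(\lambda_0)}}{\sqrt{2\pi tf''(\lambda_0)}}\cdot\frac1{\sqrt{2\pi}\,\nu}\sum_{n\in\Z}e^{-(n-n^*)^2/2\nu^2}.
\end{equation}

We turn to the terms outside the window. Since $X>0$, a contributing trajectory has at least one forward flight. We bound the weighted density of the energy of that flight by $C$, and the survival probability of the unfinished flight by $e^{\eta(t-S_{N_t})}$. There remain $n$ backward flights and between $n-2$ and $n$ forward flights. Since $K(a,\eta)\ge c$, we obtain for all $n\ge0$
\[
\pi_n\le Ce^{\eta t-\lambda X}F(\lambda,\eta)^n,
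\]
whenever $(\lambda,\eta)$ is real and lies in the neighbourhood of Step 1. We apply this with the tilts at the endpoints $n_\pm=(1\pm\epsilon_1)n^*$. There $G(n_\pm)\ge G(n^*)+cMn^*$ and $\pm G'(n_\pm)\ge cM$. Summing two geometric series, we see that these terms total at most $Ce^{-G(n^*)-cMn^*}$.

On the other hand, \eqref{pin} and \eqref{a0} show that the term nearest to $n^*$ is at least $ce^{-G(n^*)-CM}/n^*$. Hence \eqref{sum} is an equivalent of $\tilde p_t(X)$.

It remains to identify the last factor of \eqref{sum} with $\Theta$. Note that $\nu^{-2}\asymp n^*/t^2$. If $\nu\to\infty$, both quantities tend to $1$. If $\nu$ stays bounded, then $M\to\infty$, and \eqref{phi} gives
\[
\nu^{-2}=\frac{3M+O(1)}{n^*},\qquad \frac{n^*}t=\frac{\eta_0}{M+O(1)},\qquad 2\beta\Big(\frac{n^*}t\Big)^2=M+O(1).
\]
Thus $\nu^{-2}=6\beta n^*/t^2+o(1)$. For bounded $\nu$, an additive error $o(1)$ in $\nu^{-2}$ changes the last factor of \eqref{sum} by a factor $1+o(1)$. The proof is complete.
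\end{proof}

We point out some consequences for fixed temperatures. If $|x|\le Ct$, then $\log P_t(x)=O(\log t)$. Together with the tail bound \eqref{doob} below, this recovers the large deviations principle of \cite{LMZ}. If $T_L>T_R$ and $0<\alpha<1$, we obtain on the flat part
\[
p_t(\alpha j^*t)\sim\frac{\kappa\beta}{j^*t^2}\,\frac{1+\alpha}{(1-\alpha)^3}.
\]
By \eqref{size}, this polynomial behaviour gives way to the Gaussian one at $D\sim\sqrt{2V_t\log\log t}$. At equilibrium the Gaussian variance is $V_t=2\kappa T^2t$. This agrees with \cite[Proposition 4.1(2)]{LMZ}; the constant printed in \cite[Proposition 3.1]{LMZ} is twice as large.

The factor $\Theta$ cannot be removed. When $M\to\infty$, the identity $X=n^*\partial_\alpha\phi(0)/a_0$ and \eqref{a0} give $\log X=\log n^*+(\frac32+o(1))M$, with $n^*\asymp t\sqrt M$. Hence $n^*=o(t^2)$ exactly when $\log X=o(t^2)$. In that range $\Theta\to1$. When $\log X\ge ct^2$, \eqref{theta} shows that $\Theta\ge1+c'$ whenever $n^*$ is an integer. In this regime the number of round trips has bounded fluctuations, so its discreteness is visible in the density.

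\section{Scaling limit}

Fix $T,\tau>0$, and let $T_L=T+\gep\tau/2$ and $T_R=T-\gep\tau/2$. Put $\kappa_0=\sqrt{T/2\pi}$, $j^-=\max(-j,0)$ and
\[
\cQ(j)=\frac{(j-\kappa_0\tau)^2}{4\kappa_0T^2},\qquad
\cG(j)=\begin{cases}\tau j^-/T^2&\text{if }|j|\le\kappa_0\tau,\\ \cQ(j)&\text{otherwise.}\end{cases}
\]
Then $\cG(j)=\lim_{\gep\to0}\gep^{-2}I(\gep j)$ is the iterated limit considered in \cite[Proposition 4.1]{LMZ}. For $j<0$, the expression printed there is smaller by $\tau|j|/(2T^2)$. The one above is imposed by the Gallavotti--Cohen symmetry of \cite[Lemma 3.3]{LMZ}, since $\beta_R-\beta_L\sim\gep\tau/T^2$.

\begin{theorem}\label{scaling}
Suppose that $t\to\infty$, $\gep\to0$, $\gep^2t\to\infty$ and $\gep^2t/\log t\to\gamma\in[0,\infty]$. Then $J_t/(\gep t)$ satisfies a large deviations principle with speed $\gep^2t$ and good rate function
\[
\cG_\gamma=\min\{\cQ,\ \cG+1/\gamma\}.
\]
Let $\gamma_c=4T^2/(\kappa_0\tau^2)$. Then $\cG_\gamma=\cQ$ for $\gamma\le\gamma_c$, the function $\cG_\gamma$ is not convex for $\gamma_c<\gamma<\infty$, and $\cG_\gamma=\cG$ only for $\gamma=\infty$.
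\end{theorem}

\begin{proof}
Write $L=\gep^2t$ and $x=\gep tj$, with $j\ne0$ bounded, and set
\[
\cQ_0(j)=\frac{(|j|-\kappa_0\tau)^2}{4\kappa_0T^2},\qquad\text{so that}\qquad \cQ(j)=\cQ_0(j)+\frac{\tau j^-}{T^2}.
\]
We have $\Delta X-\delta x=L(\tau j^-/T^2+o(1))$. Whenever $ct\le V\le Ct(1+\gep^2\log t)$, we also have $c\le\gep t/\sqrt V\le C\sqrt L$. Such factors are $e^{o(L)}$.

If $X>j^*t$, then $\lambda_0=O(\gep)$ by \eqref{f2}. For $0\le\lambda\le C\gep$, Lemma \ref{cgf} gives $f(\lambda)=k\lambda(\lambda+2\Delta)+o(\gep^2)$. Hence $\varphi(\lambda_0)=-L(\cQ_0(j)+o(1))$, while $\gep tP_t=e^{o(L)}$.

If $X\le j^*t$, we use the two terms $P'$ and $P''$ of \eqref{Pin}. For $D^2\ge V_t$, \eqref{size} gives
\[
c/t\le\gep tP''\le CL^{3/2}/t .
\]
For $D^2<V_t$, we have $\gep tP'=e^{o(L)}$ and $\cQ_0(j)=o(1)$. When $\gamma<\infty$, we have $V_t\sim2kt$, so $\gep tP'=e^{-L(\cQ_0(j)+o(1))}$. When $\gamma=\infty$, the preceding bounds and $\gep tP'\le C\sqrt L$ show that $\gep tP_t=e^{o(L)}$.

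In all cases, Theorem \ref{main} yields, uniformly for bounded $j\neq0$,
\[
-\frac1L\log\Big(\gep t\,(p_t-r_t)(\gep tj)\Big)\to\cG_\gamma(j).
\]
The atom and $r_t$ have total variation $O(t^{-2})$ and are carried by $|j|\le1/(\gep t^2)$. Since $2/\gamma\ge\cG_\gamma(0)$, they affect neither bound. We obtain the lower bound for open sets and the upper bound for compact sets.

To prove exponential tightness, take $\lambda\ge0$ small and put $\mu=s(\Delta+\lambda)-\delta$, so that $s\mu\ge\lambda$. The variables $\exp(\mu J_{S_n}-f(\lambda)S_n)$ are products of independent factors. Their means equal $1$ for even $n$ and $K_L\asymp1$ for odd $n$. Dividing by these means gives a positive martingale, and Doob's maximal inequality yields
\begin{equation}\label{doob}
\bbP(sJ_t\ge X)\le Ce^{tf(\lambda)-\lambda X},\qquad X>0,\quad s=\pm1 .
\end{equation}
With $\lambda=\gep$, we get $\bbP(|J_t|\ge R\gep t)\le Ce^{-(R-C)L}$. This proves the large deviations principle.

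Finally, $\cQ-\cG$ equals $\cQ_0$ on $[-\kappa_0\tau,\kappa_0\tau]$ and vanishes elsewhere. Its maximum is $\cQ_0(0)=1/\gamma_c$. For $\gamma_c<\gamma<\infty$, the function $\cG_\gamma$ equals $1/\gamma>0$ on an interval to the right of $0$ and then decreases to $0$ at $\kappa_0\tau$. It is therefore not convex.
\end{proof}

\section{Appendix: The function $g$}

\begin{proof}[Proof of Lemma \ref{g}]
For $\Re w>0$, Fubini's theorem gives
\[
\int_0^\infty z^{w-1}g(z)\,dz=2^{w/2}\,\Gamma(w)\,\Gamma(1+w/2).
\]
We apply Mellin inversion and move the contour to the left. The poles at $0,-1,-3,\dots$ are simple and those at $-2,-4,\dots$ are double. By Stirling's formula, the residues sum to $g_0(z)+z^2g_1(z)\log z$ with entire $g_0,g_1$. The poles at $0$, $-1$ and $-2$ give $1$, $-\sqrt{\pi/2}\,z$ and $-\frac12z^2\log z+{\rm const}\cdot z^2$. This proves (1).

For (2), let $z>0$, $w=z^{2/3}$ and $\psi(u)=1/u+u^2/2-3/2$. We substitute $v=z^{1/3}u$, and then $y=\psi(u)$ on each side of $u=1$:
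\[
g(z)=we^{-3w/2}\int_0^\infty ue^{-w\psi(u)}\,du=we^{-3w/2}\int_0^\infty e^{-wy}y^{-1/2}\varpi(y)\,dy .
\]
The function $\varpi$ is algebraic and analytic at $0$, with $\varpi(0)=\sqrt{2/3}$. Its finite singularities lie among the other critical values of $\psi$. These are $\frac32(e^{\pm2\pi i/3}-1)$, of argument $\pm5\pi/6$. So $\varpi$ is analytic with polynomial growth in $|\arg y|\le2\pi/3$.

Rotating the ray of integration to $\arg y=-\arg w$ continues the formula to $|\arg w|\le2\pi/3$, that is to $|\arg z|\le\pi$. On that ray $wy>0$, and the expansion $\varpi(y)=\sqrt{2/3}+O(|y|)$ near $0$ gives (2).
\end{proof}

\end{document}
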